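\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the Existence of Stable Moving Knots in Excitable Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single homogeneous and isotropic excitable medium, filling all
of space, can support stable vortex strings of every knot and link type. The
medium is a smooth reaction-diffusion system of seven equally diffusing species,
constructed for the purpose. When well stirred it reduces, after a finite time,
to two-variable kinetics of FitzHugh-Nagumo type. Each knot is an exact localized
solution which translates and precesses with no change of shape, and its shape,
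twist, period, speed and precession rate may be prescribed. After any
sufficiently small perturbation the topology is preserved for all time and the
solution converges exponentially to a rigidly moving knot. Every topology
contains infinitely many different stable states. The mechanism is a
self-sustained cloud of auxiliary species which carries its own coordinate system
and whose linear stability problem has an exactly solvable limit.
\end{abstract}
\maketitle

Rotating waves of excitation occur in the Belousov-Zhabotinsky reagent
\cite{Win72} and in fibrillating heart muscle \cite{Wit}. In three dimensions
such a wave turns about a curve, the vortex string, on which its phase is
undefined. Closed strings commonly shrink and disappear. This letter concerns
whether a reaction-diffusion medium with no obstacles, boundaries or imposed
gradients can hold a knotted string forever.

Winfree and Strogatz proposed knotted and linked strings as organizing centres
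and described their anatomy \cite{WS}. Early computations suggested that some
move as rigid bodies \cite{Win90,HW}. Sutcliffe and Winfree \cite{SW} followed a
trefoil and a pair of linked rings in the FitzHugh-Nagumo model for thousands of
periods or so. They saw translation and precession, no reconnection, an apparent
approach to an asymptotic state, and evidence for many states with the same
topology. Maucher and Sutcliffe later found that a no-flux boundary stabilizes
torus knots and links \cite{MS}. In the bulk, Binysh, Whitfield and Alexander
\cite{BWA} found apparently stable forms of the unknot, the trefoil, the figure
eight, the knot $6_2$ and the Whitehead link. Most knots of up to eight crossings
evolved irregularly in their survey, and eight of the thirty-six reconnected.
Long-lived knots have also been computed in bistable media \cite{MK}, in
nonlocally coupled oscillators \cite{LD} and in laser models \cite{VFR}. All of
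this evidence is numerical. Stationary Ginzburg-Landau vortices of arbitrary
topology have been constructed rigorously \cite{EP24}, but without a claim of
dynamical stability. We know of no published proof that a knotted vortex is
stable in a homogeneous excitable medium.

In this letter we give such a proof, for freely moving knots of all types in one
medium. Each of the four observations of \cite{SW} listed above becomes an exact
statement valid for all time. The price is that the medium has five auxiliary
species and its kinetics are designed. We do not settle the stability of any knot
in the two-variable FitzHugh-Nagumo equations themselves.

The FitzHugh-Nagumo kinetics are
\be
\dot u=(u-u^3/3-v)/\epsilon,\qquad \dot v=\epsilon(u+\beta-\gamma v).
\label{fhn}
\ee
For the values $\epsilon=0.3$, $\beta=0.7$, $\gamma=0.5$ of \cite{SW}, the rest
state is a stable focus, with eigenvalues close to $-0.19\pm1.00i$. We replace
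the cubic by its tangent line on a short interval about the resting value of $u$.
This can be done smoothly and with an arbitrarily small change in the $C^1$ norm.
In a suitable linear complex coordinate $A$ on the $(u,v)$ plane, centred at the
rest state, the kinetics then read $\dot A=f_0(A)$ with
\be
f_0(A)=\lambda_0A\quad\mbox{for }|A|<\delta_0,\qquad \re\lambda_0=-\sigma<0.
\label{focus}
\ee
Any smooth $f_0$ which satisfies (\ref{focus}), and whose solutions exist for all
positive time, will do equally well. Our medium is
\be
\partial_tA=\nabla^2A+f(A,z),\qquad \partial_tz=\nabla^2z+h(z),\qquad x\in\R^3,
\label{rd}
\ee
where $z=(z_0,\dots,z_4)\in\R^5$. We write $U=(A,z)$ and $r=|x|$. The vortex
string is the zero set of $A$.

The knots are specified as follows. For $k=1,2,\dots$ let $\Psi_k$ be a smooth
complex function on $\R^3$ whose zero set $K_k$ is nonempty and compact, with
$\nabla\re\Psi_k$ and $\nabla\im\Psi_k$ independent along it. Every link is such
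a zero set: take a phase which makes one full turn across a Seifert surface. Let
$B_k$ be a closed ball containing $K_k$ in its interior. Choose frequencies
$\omega_k>0$ and bounded sequences of real numbers $c_k$ and $\Omega_k$. Let
$g_{k,t}$ be rotation through $\Omega_kt$ about the $x_3$-axis followed by
translation through $c_kt$ along it.

\medskip\noindent{\bf Theorem.} {\it There are smooth functions $f$ and $h$ with
the following properties.

(a) $h(0)=0$, every solution of $\dot z=h(z)$ tends to $0$, and $f(A,z)=f_0(A)$
for all $z$ near $0$. The rest state $U=0$ is stable, and in the well-stirred
medium $A$ obeys $\dot A=f_0(A)$ exactly after a finite time.

(b) For every $k$, equations (\ref{rd}) have an exponentially localized solution
$U_k$ of the form
\be
A=e^{i\omega_kt}\psi_k(g_{k,t}^{-1}x),\qquad z=Z_k(g_{k,t}^{-1}x).
\label{sol}
\ee
The zero set of $\psi_k$ is exactly $K_k$, and $\nabla\psi_k=\nabla\Psi_k$ there.
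On $B_k$, the field $\psi_k$ can be made as close to $\Psi_k$ in $C^1$ as we
wish.

(c) For every $k$ there are $C,\alpha,\delta_k>0$ such that continuous initial
data with $\|U(0)-U_k(0)\|_\infty\le\delta\le\delta_k$ give a global solution
with
\be
\|U(t)-\widetilde U_k(t)\|_\infty\le C\delta e^{-\alpha t},\qquad t\ge0.
\label{conv}
\ee
Here $\widetilde U_k$ is obtained from $U_k$ by a fixed rigid motion and time
shift, of size at most $C\delta$. Inside the ball $B_k$, carried along with
$\widetilde U_k$, the vortex string is isotopic to $K_k$ for all $t\ge1$ and
converges to the string of $\widetilde U_k$. If the perturbation is small in
$C^1$, this holds from $t=0$.

(d) Suppose also that an arbitrary continuous forcing of size at most $\delta$ is
added to (\ref{rd}). Then $U(t)$ stays forever within $C\delta$ of the rigid
motions and time shifts of $U_k(0)$, and the string in the accompanying ball
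keeps its type for all $t\ge1$.}
\medskip

The proof has four steps. We reduce stability to an eigenvalue problem, construct
the cloud $Z_k$, construct the wave $\psi_k$, and join the resulting local rate
laws into one medium. Reading off a nonlinearity along a chosen solution is a
familiar device in realization problems for parabolic equations \cite{Pol}. The
main work is to make that solution stable. We drop the index $k$ until the last
step.

The first step is a principle of linearized stability for relative equilibria, of
the kind developed in \cite{SSW,BO}. We prove the version that we need. The screw
motion $g_t$ is generated by
\[
X=c\,e_3+\Omega\,e_3\times x,
\]
which is divergence free and acts on radial functions as $c\,\partial_3$. Let
$\mathcal G$ be the group of rigid motions of space and rotations of the phase of
$A$. It acts by isometries on the space $C_b$ of bounded continuous fields. The
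solution (\ref{sol}) is $E_tU_*$, where $U_*=(\psi,Z)$ and $E_t$ is a
one-parameter subgroup of $\mathcal G$.

The medium constructed below has two further properties. First, its kinetics
commute with phase rotations near the closure of the set of values of
(\ref{sol}). Hence $\mathcal G$ is a symmetry for solutions which stay uniformly
near the orbit $\mathcal GU_*$. Second, the equation for $E_t^{-1}U$, linearized
at $U_*$, is
\be
\partial_ta=La,\qquad L=\nabla^2+X\cdot\nabla+M(x),
\label{lin}
\ee
where outside a ball $M$ equals a constant matrix $M_\infty$ whose symmetric part
is at most $-\sigma$.

Let $\cS$ be the seven-dimensional tangent space to $\mathcal GU_*$ at $U_*$,
complexified when we discuss spectra. On $\cS$ the flow $e^{tL}$ is the adjoint
action of $E_{-t}$, which has eigenvalues of modulus one and grows at most
linearly. We claim that (c) and (d) follow from the condition
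\be
a(x)\to0\mbox{ as }r\to\infty,\quad \re\lambda\ge0,\quad (L-\lambda)a\in\cS
\qquad\Longrightarrow\qquad a\in\cS.
\label{crit}
\ee
Note that any $a$ satisfying the hypotheses of (\ref{crit}) decays exponentially.
Indeed, outside a ball $|a|$ is a subsolution for $\nabla^2+X\cdot\nabla-\sigma$
with an exponentially small source, and may be compared with a radial
exponential. Interior estimates give the same decay for its gradient, up to
powers of $r$.

To prove the claim, let $L_\infty$ be (\ref{lin}) with $M=M_\infty$. Its flow is
the heat flow composed with a rigid motion and a constant matrix, so
$\|e^{L_\infty}\|\le e^{-\sigma}$. The difference
\[
e^L-e^{L_\infty}=\int_0^1e^{(1-t)L_\infty}(M-M_\infty)e^{tL}\,dt
\]
is compact on $C_b$, because $e^{tL}$ is smoothing and $M-M_\infty$ has compact
support. Its range consists of fields vanishing at infinity. Thus the spectrum of
$e^L$ outside the disc of radius $e^{-\sigma}$ consists of isolated eigenvalues
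of finite multiplicity, whose generalized eigenfunctions vanish at infinity. The
spectral subspace for modulus at least one is finite dimensional and contains
$\cS$. If it were larger, an eigenvector of $L$ on its quotient by $\cS$ would
violate (\ref{crit}). We may therefore fix $T$ so that $e^{TL}$ has norm at most
$1/4$ on $C_b/\cS$.

For small $a$, write $e^{TL}a=s+b$ with $s\in\cS$, $\|s\|\le C\|a\|$ and
$\|b\|\le\|a\|/3$. The time-$T$ map of (\ref{rd}) is twice differentiable near
$U_*$. So is the map $\Gamma\mapsto\Gamma U_*$ from $\mathcal G$ to $C_b$, since
$U_*$ and its derivatives decay exponentially. Taking for $\Gamma$ the
exponential of the generator of $s$, we find that $U_*+a$ evolves in time $T$ to
\be
E_T\Gamma(U_*+a'),\qquad \|a'\|\le\tfrac12\|a\|,\qquad
\operatorname{dist}(\Gamma,1)\le C\|a\|.
\label{step}
\ee
Iteration gives $U(nT)=E_T\Gamma_1\cdots E_T\Gamma_n(U_*+a_n)$, with $\|a_n\|$
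and $\operatorname{dist}(\Gamma_n,1)$ at most $C2^{-n}\delta$. Conjugation by
$E_{nT}$ enlarges such distances by at most a factor $C(1+n)$. The ordered
product $\Gamma_\infty=\prod_{n\ge1}E_{nT}\Gamma_nE_{-nT}$ therefore converges
and lies within $C\delta$ of the identity. Moreover
$U(nT)=\Gamma_\infty E_{nT}\Gamma_n'(U_*+a_n)$, where
\[
\operatorname{dist}(\Gamma'_n,1)\le C\delta\sum_{m>n}(1+m-n)2^{-m}
\le C'2^{-n}\delta.
\]
Continuous dependence covers the intermediate times. This is (\ref{conv}), since
a phase rotation of (\ref{sol}) is a time shift combined with a rigid motion.
With forcing, (\ref{step}) holds with $\|a'\|\le\frac12\|a\|+C\delta$, and
iteration gives the bound in (d). In both cases parabolic smoothing converts the
estimate into a $C^1$ estimate for $t\ge1$, and for $t\ge0$ if the data are $C^1$
close. A regular zero set in the interior of a closed ball changes only by a
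small isotopy under a $C^1$-small perturbation. This proves the claim.

The second step is the cloud. On the half-space $z_0>0$ we use coordinates
$(\phi,y,\eta)$ defined by
\[
z=e^{-\phi}(1,y_1,y_2,y_3,\eta).
\]
If the well-stirred rates are $\dot\phi=\mathcal F$, $\dot y=\mathcal Y$ and
$\dot\eta=\mathcal H$, the equation for $z$ in (\ref{rd}) becomes
\be
\partial_t\phi=\nabla^2\phi-|\nabla\phi|^2+\mathcal F,\qquad
\partial_t(y,\eta)=(\nabla^2-2\nabla\phi\cdot\nabla)(y,\eta)+(\mathcal Y,\mathcal H).
\label{proj}
\ee
The profile $Z$ will be
\be
\phi=\phi_*(x)=P(r)+\tfrac12cx_3,\qquad y=Y(x),\qquad \eta=\eta_*,
\label{prof}
\ee
where the constant $\eta_*$ is a label to be chosen later. In a large ball we take
$P=r^2/2$ and $Y=x$. Thus $z_0$ is a Gaussian, as for the Gausson of logarithmic
wave and heat equations \cite{BM,AC}, and the ratios $y_j$ are body-fixed
coordinates. Far away we must change to a solution of a linear equation, so that
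$h$ can be smooth at the rest state.

Let $R$ be large and put $s=r/R$. Let $\Theta(s)$ be a smooth step, equal to $0$
for $s\le1$ and to $1$ for $s\ge3/2$, with $0\le\Theta'\le4$. Define $\mu_0$,
$\mu_3$ and $\mu_\perp$, with positive real parts, by
\[
\mu_0^2=R^2+c^2/4,\qquad \mu_3^2=\mu_0^2-2,\qquad \mu_\perp^2=\mu_0^2-2-i\Omega.
\]
With $x_\perp=x_1+ix_2$ and $Y_\perp=Y_1+iY_2$, set
\begin{align}
P&=\tfrac12r^2+\Theta(s)\left[-\tfrac12(r-R)^2+(\mu_0-R)(r-R)+\log s\right],
\nonumber\\
Y_j&=x_j\,e^{\Theta(s)\ell_j},\qquad
\ell_j=(\mu_0-\mu_j)(r-R)-\log s+\log\Big(1+\frac1{\mu_jr}\Big),\qquad j=3,\perp.
\label{PY}
\end{align}
For $s\ge3/2$ the components $z_0$ and $z_4$ are multiples of
$e^{-cx_3/2-\mu_0r}/r$, and $z_j$ is a multiple of
$x_je^{-cx_3/2-\mu_jr}(1+1/(\mu_jr))/r^2$ for $j=3,\perp$. Consequently
\be
(\nabla^2+X\cdot\nabla)Z=DZ\quad\mbox{for }s\ge3/2,\qquad
D=\operatorname{diag}(R^2,R^2-2,R^2-2,R^2-2,R^2).
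\label{tail}
\ee

All estimates in this step are uniform in large $R$ and in the bounded parameters
$c,\Omega$. We have $R(\mu_0-\mu_3)=1+O(R^{-2})$ and
$R(\mu_0-\mu_\perp)=1+i\Omega/2+O(R^{-2})$. The map $Y$ takes the sphere of
radius $r$ linearly onto a spheroid with semi-axes $r|e^{\Theta\ell_j}|$. For
$s\ge1$ their logarithmic derivatives with respect to $s$ are
\[
1/s+\Theta(1-1/s)+\Theta'(s-1-\log s)+O(R^{-2})\ge1/3.
\]
The spheroids are strictly nested, so $Y$ is a diffeomorphism of $\R^3$. On
$1\le s\le2$ the functions $P/R^2$ and $Y/R$ have uniformly bounded derivatives
with respect to $x/R$, and the inverse of the Jacobian matrix $Y'$ is uniformly
bounded. Also, for $s\ge1$,
\[
P'=R\left[s-\Theta(s-1)-\tfrac12\Theta'(s-1)^2\right]+O(R^{-1})\ge R/3.
\]

Now define
\be
V=P'^2-\nabla^2P,\qquad F=V-c^2/4,\qquad
G=\big((2\nabla P-\Omega e_3\times x)\cdot\nabla\big)Y-\nabla^2Y.
\ee
For $r\le R$ these are $V=r^2-3$ and $G=2x-\Omega e_3\times x$. For $r\ge R$ we
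have $V\ge R^2/10$. For $R\le r\le2R$ scaling gives $|\nabla F|+|G|\le CR$ and
$|G'|\le C$. For $r\ge2R$, equation (\ref{tail}) gives $F=R^2$ and $G=2Y$.

We regard
\[
\hat x=Y^{-1}(y),\qquad n=\phi-\phi_*(\hat x),\qquad \kappa=1-\Theta(|\hat x|/R)
\]
as functions of the concentrations alone. The local rate law $h_*$ is defined by
\be
\mathcal F=F(\hat x)-2\kappa n,\qquad \mathcal Y=G(\hat x),\qquad
\mathcal H=-2\kappa(\eta-\eta_*).
\label{law}
\ee
Substitution in (\ref{proj}) shows that $Z(g_t^{-1}x)$ is an exact solution.
Wherever $|\hat x|\ge2R$, the law (\ref{law}) is simply $h_*(z)=-Dz$.

Let $a=(p,\xi,\zeta)$ be a perturbation of $(\phi,y,\eta)$ in the moving frame.
With $\mathcal D=\nabla^2+(\Omega e_3\times x-2\nabla P)\cdot\nabla$, the
linearized operator $L_R$ is given by
\begin{align}
\partial_tp&=\mathcal Dp-2\kappa p+(\nabla F+2\kappa\nabla\phi_*)\cdot(Y')^{-1}\xi,
\nonumber\\
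\partial_t\xi&=\mathcal D\xi-2Y'\nabla p+G'(Y')^{-1}\xi,\label{LR}\\
\partial_t\zeta&=\mathcal D\zeta-2\kappa\zeta.\nonumber
\end{align}
It does not involve $\eta_*$. The symmetry modes form the six-dimensional space
$\cS_R$ of fields $(\mathbf k\cdot\nabla\phi_*,Y'\mathbf k,0)$, with $\mathbf k$
an infinitesimal rigid motion. In the ball $r\le R$, equations (\ref{LR}) become
\begin{align}
\partial_tp&=\mathcal D_0p-2p+(4x+ce_3)\cdot\xi,\nonumber\\
\partial_t\xi&=\mathcal D_0\xi+2\xi-\Omega e_3\times\xi-2\nabla p,\label{L0}\\
\partial_t\zeta&=\mathcal D_0\zeta-2\zeta,\qquad
\mathcal D_0=\nabla^2+(\Omega e_3\times x-2x)\cdot\nabla.\nonumber
\end{align}

We first solve (\ref{L0}) on all of $\R^3$, in the space $L^2(e^{-r^2}dx)$. Call
this operator $L_0$. The weighted $H^1$ norm controls $\|ra\|$ and embeds
compactly, so $L_0$ is defined by a sectorial form and has compact resolvent. Say
that a polynomial field has grade $m$ if $p$ and $\zeta$ are homogeneous of degree
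$m$ and $\xi$ is homogeneous of degree $m-1$. No term in (\ref{L0}) raises the
grade. Polynomials are dense, and each finite-rank spectral projection maps them
to polynomials. Hence all generalized eigenfunctions are polynomials, and the
spectrum can be read off from the terms which preserve the grade.

The Laplacian and the term containing $c$ lower the grade and can be ignored. The
terms containing $\Omega$ together generate rotations of scalar and vector fields
about the $x_3$-axis. They commute with the other terms and only shift eigenvalues
in the imaginary direction, so we set $\Omega=0$. The field $\zeta$ gives the
eigenvalues $-2m-2$, and a constant $p$ gives $-2$. For $m\ge1$ write
$\xi=\nabla\varpi+\xi^\circ$, where $\varpi=x\cdot\xi/m$, so that
$x\cdot\xi^\circ=0$. The part $\xi^\circ$ occurs only for $m\ge2$ and has
eigenvalue $4-2m$. For $m=2$ it is one of the three infinitesimal rotations. The
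pair $(p,\varpi)$ evolves with the matrix
\be
\begin{pmatrix}-2m-2&4m\\-2&4-2m\end{pmatrix},\qquad\mbox{with eigenvalues}\quad
1-2m\pm\sqrt{9-8m}.
\label{spec}
\ee
For $m=1$ these are $0$ and $-2$, each three times. For $m\ge2$ their real part is
at most $-3$. Thus $L_0$ has exactly six eigenvalues with real part greater than
$-2$, counted with algebraic multiplicity. They are accounted for by the invariant
space $\cS_0$ of symmetry modes
$(\mathbf k\cdot(x+\frac12ce_3),\mathbf k,0)$. So $L_0$ satisfies the analogue of
(\ref{crit}), whatever the values of $c$ and $\Omega$.

We next show that the $z$ equation satisfies (\ref{crit}) for all large $R$.
Suppose not. Then along a sequence $R\to\infty$, with $c$ and $\Omega$ convergent,
there are $a\notin\cS_R$ and $\lambda$ with $\re\lambda\ge0$ and
$(L_R-\lambda)a\in\cS_R$. Put
\[
\hat a=e^{-P}(p,\ \xi/\Lambda,\ \zeta),\qquad \Lambda=e^{2\max(s-2,0)},\qquad
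\nu=1+\min(r,R).
\]
By (\ref{PY}), $|Y'|\le C\Lambda$ and $|Y|\le CR\Lambda$. The comparison argument
following (\ref{crit}), with $R^2-2$ in place of $\sigma$, shows that the
perturbation of $z$ is $O(e^{-Rr/2})$. Hence $\hat a$ and its gradient decay
exponentially. We use the $L^2$ norm of $\hat a$. Subtracting an element of
$\cS_R$ and rescaling, we may assume that $a\perp\cS_R$ and $\|\hat a\|=1$.

Conjugation by $e^{-P}$ turns $\mathcal D$ into $\nabla^2-V$ plus an antisymmetric
rotation term, and $V\ge\nu^2/20-C$. The coefficient of $\xi$ in the first line of
(\ref{LR}) is at most $C\nu$, and it vanishes for $r\ge2R$, where $\Lambda$
differs from one. In the second line $G'(Y')^{-1}$ is bounded and
$|\nabla P|\le C\nu$. Also $|\nabla\log\Lambda|\le2/R$. Taking the inner product
of the equation with $a$ therefore gives
\be
0\le\re\lambda\le-\|\nabla\hat a\|^2-\tfrac1{20}\|\nu\hat a\|^2
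+C\big(1+\|\nabla\hat a\|+\|\nu\hat a\|\big).
\ee
Thus $\|\nabla\hat a\|$ and $\|\nu\hat a\|$ are bounded, and a subsequence of
$\hat a$ converges strongly in $L^2$. The limit has norm one and defines a field
$a_0$ in the form domain of $L_0$. In the same norm $\cS_R$ converges to $\cS_0$,
because the modes are given by the same formulae for $r\le R$ and have
exponentially small tails. So $a_0\perp\cS_0$.

Choose seven compactly supported test fields which separate $a_0$ and a basis of
$\cS_0$. The pairings of $L_Ra$ with these fields are bounded. It follows that
$\lambda$ and the coefficients of $(L_R-\lambda)a$ in $\cS_R$ are bounded. In the
limit $(L_0-\lambda)a_0\in\cS_0$ with $\re\lambda\ge0$, which contradicts the
spectrum found above. We now fix one $R$, with $R^2-2\ge\sigma$, which works for
all the pairs $(c_k,\Omega_k)$ and is large enough for the last step below.

The third step is the wave. We first adjust $\Psi$ near $K$ by prescribing Cauchy
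data on a strip through the link, an idea used by Enciso and Peralta-Salas
\cite{EP12,EP13}. Near $K$ the set $\im\Psi=0$ is a smooth strip. Give
$\widetilde\psi$ the same value and normal derivative as $\Psi$ on this strip. The
equation $(\nabla^2+X\cdot\nabla)\widetilde\psi=0$ determines all higher normal
derivatives recursively. By Borel's lemma there is a smooth $\widetilde\psi$ for
which the equation holds to infinite order on the strip.

If $d$ is the distance to $K$, then $\widetilde\psi-\Psi=O(d^2)$, whereas
$|\Psi|\ge d/C$ near $K$. Cutting off this difference in a thin tube gives a
function $\psi$ with zero set $K$, the same gradient there as $\Psi$, and an
arbitrarily small $C^1$ distance from $\Psi$. On a spherical shell surrounding $B$
we interpolate $\log\psi$, which exists since the shell is simply connected, so
that outside the shell
\[
\psi=e^{-cx_3/2-\mu r}/r,\qquad \mu^2=c^2/4+i\omega-\lambda_0,\qquad \re\mu>0.
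\]
This decays exponentially, because $\re\mu^2>c^2/4$. The function
\be
q=i\omega-(\nabla^2\psi+X\cdot\nabla\psi)/\psi
\ee
is smooth across $K$, where the numerator vanishes to infinite order. It equals
$\lambda_0$ outside a ball $B'$.

For $A$ we take a local law of $\lambda$-$\omega$ type \cite{KH},
\be
f_*(A,z)=q(\hat x)A-N(\hat x)\big(|A|^2-|\psi(\hat x)|^2\big)A,\qquad
N(x)=j\,[1-\Theta(r/j)],
\label{wave}
\ee
where $j$ is a large integer. With this law (\ref{sol}) is an exact solution.
Regard $A$ as a vector in $\R^2$, write $J$ for rotation through a right angle,
and read $q-i\omega$ as the corresponding real $2\times2$ matrix. With $z$
unperturbed, the linearized operator is
\be
L_Aa=(\nabla^2+X\cdot\nabla+q-i\omega)a-2N\psi\,(\psi\cdot a),\qquad L_AJ\psi=0.
\ee
We show that for large $j$ it satisfies (\ref{crit}), with $\cS$ replaced by the
span of $J\psi$. The idea is that strong relaxation of the amplitude leaves only
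phase diffusion \cite{Kur}, which obeys a maximum principle.

Suppose instead that for a sequence $j\to\infty$ we have
$(L_A-\lambda)a=\tau J\psi$ with $\re\lambda\ge0$, $\|a\|_{L^2}=1$ and
$a\perp J\psi$. The real part of the inner product with $a$ gives
\be
\|\nabla a\|^2+\sigma+2\int N|\psi\cdot a|^2\le\int(\re q+\sigma)|a|^2
\le C\int_{B'}|a|^2.
\ee
A subsequence converges weakly in $H^1$, and strongly on $B'$, to a limit which is
nonzero, orthogonal to $J\psi$ in $L^2$, and satisfies $\psi\cdot a=0$ pointwise.
Write $\psi=\rho e^{i\vartheta}$ and $\mathbf e=J\psi/\rho$. The limit is
$b\,\mathbf e$ for a complex scalar $b$ which is not a multiple of $\rho$. Since
$|\nabla(b\mathbf e)|^2=|\nabla b|^2+|b|^2|\nabla\vartheta|^2$, and
$|\nabla\vartheta|\ge1/(Cd)$ near $K$, both $\nabla b$ and $b/d$ are square
integrable there. The same is true of $\rho$.

Test the equation against $\varphi\,\mathbf e$, with $\varphi$ smooth and compactly
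supported away from $K$. The term containing $N$ drops out. Two test functions
which separate $b$ and $\rho$ show that $\lambda$ and $\tau$ stay bounded. In the
limit, away from $K$,
\be
\mathcal Tb=\lambda b+\tau\rho,\qquad \mathcal T\rho=0,\qquad
\mathcal T=\nabla^2+X\cdot\nabla+\re q-|\nabla\vartheta|^2.
\ee
The smooth nonconstant function $w=b/\rho$ on $\R^3\setminus K$ thus satisfies
$\mathcal Aw=\lambda w+\tau$, where
$\mathcal A=\nabla^2+(X+2\nabla\rho/\rho)\cdot\nabla$.

From $w$ we obtain a real nonconstant subsolution $w_1$. If $\lambda=0$, take a
nonconstant real or imaginary part of $w$, with its sign chosen so that
$\mathcal Aw_1\ge0$. If $\lambda\ne0$, take $w_1=|w+\tau/\lambda|$. Where this is
positive,
\[
\mathcal Aw_1=(\re\lambda)w_1+\big(|\nabla w|^2-|\nabla w_1|^2\big)/w_1\ge0,
\]
and the same identity shows that $w_1$ cannot be constant.

We finish with the level-set argument of \cite[Theorem 8.1]{GT}. Let
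$l<\sup w_1$, with $l>0$ if $\lambda\ne0$, and put $H=\rho\max(w_1-l,0)$. Then $H$
is not identically zero and $\mathcal TH\ge0$ weakly away from $K$. Let $\chi$ be
a cutoff which vanishes in a thin tube about $K$ and outside a large ball. Testing
with $\chi^2H$ gives
\[
\int|\nabla(\chi H)|^2\le C\int_{B'}H^2
+\int\big(|\nabla\chi|^2+|X\cdot\nabla\chi|\big)H^2.
\]
The last integral tends to zero as the cutoff is removed. Near $K$ this is because
$H/d$ is square integrable, and at infinity it is because $\chi$ may be taken
radial there. The inequalities of Sobolev and H\"older now give
\[
\|H\|_{L^6}^2\le C\int_{B'}H^2\le C\,\big|B'\cap\{w_1>l\}\big|^{2/3}\|H\|_{L^6}^2.
\]
The volume of $B'\cap\{w_1>l\}$ is therefore bounded below independently of $l$.
Letting $l$ increase to $\sup w_1$, we see that the supremum is finite and is
attained at a point off $K$. Since $\R^3\setminus K$ is connected, the strong
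maximum principle makes $w_1$ constant. This is a contradiction, and we fix a
large $j$.

The full condition (\ref{crit}) follows because the equation for $z$ does not
involve $A$. If $a$ satisfies its hypotheses, the second step shows that the $z$
part of $a$ is a symmetry mode. Subtract the corresponding element of $\cS$. Then
$a$ has no $z$ part, so $(L-\lambda)a$ is an element of $\cS$ with no $z$ part,
that is, a multiple of $(J\psi,0)$. The third step gives $a\in\cS$. By (\ref{law})
and (\ref{wave}), the matrix $M$ has the form required in (\ref{lin}).

The last step is to join the local laws, which we now call $h_k$ and $f_k$, and to
obtain (a). Choose $r_k\ge2R$ so large that $q=\lambda_0$, $N=0$ and
$|\psi|<\delta_0/2$ for $r\ge r_k-1$. Let $\mathcal P_k$ be the compact subset of
$\{z_0>0\}$ on which
\[
|\hat x|\le r_k+1,\qquad |n|\le1,\qquad |\eta-\eta_k|\le\tfrac12,
\]
where $\hat x$ and $n$ refer to the $k$th cloud and $\eta_k$ is its label. Nothing
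so far has depended on the labels. We take $\eta_1\ge1$ and
$\eta_{k+1}\ge\eta_k+2$, increasing so quickly that $z_4\ge k$ on $\mathcal P_k$.
These patches are disjoint and locally finite, they avoid a neighbourhood of $z=0$,
and the closure of $Z_k(\R^3)$ meets only the $k$th of them.

We construct a Lyapunov function which decreases along $h_k$ at the points
$Z_k(x)$ with $r\le2R$. At such a point
\be
\frac{d}{dt}|z|^2=2z_0^2\left[Y\cdot G-F(1+|Y|^2+\eta_k^2)\right].
\label{norm}
\ee
For $R/2\le r\le2R$ this is negative when $R$ is large, since $F\ge R^2/11$ and
$|Y\cdot G|\le C|Y|^2$. For $r\le R$, the well-stirred flow crosses the surface
$n=0$ at the rate
\be
\dot n=F-(x+\tfrac12ce_3)\cdot G=-3-|x+\tfrac12ce_3|^2\le-3.
\label{cross}
\ee
Define
\[
W=|z|^2+\sum_kW_k,\qquad
W_k=C_k\,\chi_1(\hat x)\,\chi_2(\eta-\eta_k)\,n\,\chi_2(n/\tau_k).
\]
Here $\chi_1$ and $\chi_2$ are nonnegative smooth cutoffs. The first equals one
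for $|\hat x|\le R/2$ and is supported in $|\hat x|<R$. The second equals one near
$0$ and is supported in $(-\frac12,\frac12)$. At $Z_k(x)$ the derivative of $W_k$
along $h_k$ is $C_k\chi_1\dot n\le-3C_k\chi_1$, whatever the value of
$\tau_k\in(0,1)$. By (\ref{norm}) and (\ref{cross}) we can fix $C_k$ so large that
$\nabla W\cdot h_k<0$ on $Z_k(\{r\le2R\})$.

Since $\hat x$ and $n$ do not depend on $z_4$, both $W_k$ and
$\partial W_k/\partial z_4$ are $O(\tau_k)$. For small $\tau_k$ we therefore have
$W\ge|z|^2/2$ and $\partial W/\partial z_4>0$ throughout $\mathcal P_k$. So $W$ is
proper and its only critical point is the origin.

Let $\chi_k(z)$, with values in $[0,1]$, equal one near $Z_k(\{r\le2R\})$ and be
supported in the part of $\mathcal P_k$ where $\nabla W\cdot h_k<0$. Let
$\widetilde\chi_k(A,z)$ have compact support in $\mathbb C\times\mathcal P_k$ and
equal one near all the points $(e^{i\theta}\psi_k(x),Z_k(x))$ with $r\le r_k$ and
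$\theta$ real. The medium is
\be
h=-\tfrac12D\nabla W+\sum_k\chi_k\big(h_k+\tfrac12D\nabla W\big),\qquad
f=f_0+\sum_k\widetilde\chi_k\,(f_k-f_0).
\label{medium}
\ee
The sums are locally finite, so $f$ and $h$ are smooth. Near $Z_k(x)$ with $r>2R$,
both $h_k$ and $-\frac12D\nabla W$ equal $-Dz$. Near the values of the $k$th
solution with $r>r_k$, both $f_k$ and $f_0$ equal $\lambda_0A$. Thus
(\ref{medium}) agrees with the $k$th local laws near every value of $U_k$, and it
equals $(\lambda_0A,-Dz)$ near the origin. This proves (b), the stability of the
rest state, and the phase symmetry used in the first step. Hence (c) and (d) hold.

At each $z\ne0$, the field $h$ is a convex combination of fields along which $W$
strictly decreases. Every solution of $\dot z=h(z)$ therefore tends to zero, and
after a finite time it stays where $f=f_0$. Before that time $A$ cannot blow up,
because $f=f_0$ for large $|A|$ when $z$ is bounded. This proves (a) and completes
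the proof of the theorem.

The simplest nontrivial example is the trefoil. We may take for $\Psi_1$ a dilate
of the complex curve used to seed it in \cite{SW}, with $\omega_1=2\pi/11.2$,
$c_1=1.9/80$ and $\Omega_1=\omega_1/160$. These are the values reported there for
the symmetric trefoil, whose rigid motion gave way to an instability. In the
medium (\ref{medium}) a trefoil with this motion is exactly stable. For the other
terms of the sequence we may let $K_k$ run through a countable dense set of smooth
links. Then one medium has infinitely many stable states of each link type, with
different lengths, and every link is approximated arbitrarily well by a stable
string. Multiplying $\Psi_k$ by a smooth phase factor redistributes the twist
along each component at will. The stable states can therefore include arcs of both
signs of twist, as was observed for the perturbed linked rings in \cite{SW}.

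The proof also indicates why the two usual causes of instability are absent. The
cloud recovers its shape, by (\ref{spec}), and a displacement of the string
relative to the cloud changes the local amplitude, which is strongly damped. This
opposes tension. Phase diffusion locks all arcs to a single frequency, so none is
driven outwards by faster waves from another, which is the slapping mechanism of
\cite{SW,BWA}. There is no pacemaker. In the moving frame the cloud is steady and
only sets local rate constants, while the wave sustains itself and has a free
phase. The cloud in turn survives only through diffusion, since it decays when the
medium is stirred.

To summarize, stable knotted organizing centres of every type exist in a
homogeneous excitable medium, as localized objects which translate and precess
through unbounded space. They persist under small noise, small inhomogeneities and
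small errors in the kinetics. Several features separate them from the knots seen
in FitzHugh-Nagumo simulations. Inside the cloud the kinetics of $A$ are those of
(\ref{wave}), which are oscillatory at frozen $z$, and the waves decay outside it
instead of radiating. We have not estimated the basins of attraction, and the
range of the label concentration $z_4$ grows without bound along an infinite
family of knots.

Two questions remain. One is how far the number of species can be reduced, and in
particular whether the few apparently stable knots of \cite{SW,BWA} can be proved
stable in the original two-variable model. The other is the collision of two
knots, for which the solutions (\ref{sol}), with their different speeds, provide
exact incoming states.

\end{document}
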